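\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\pt}{pt}
\newcommand{\muu}{\mu^{\mathrm{orb}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}

\title{Singular instanton excision from two exact triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the excision theorem of Xie and Zhang \cite{XZ} for singular instanton Floer homology, in which the excision surfaces meet the link in an odd number of points. The skein and surgery exact triangles show that the extreme eigenspaces of the Floer homology of $S^1\times\Sigma$ do not change when the bundle is twisted along an arc or a circle in $\Sigma$. The twisted eigenspaces are then computed by torus excision. The proof uses neither the ring structure of Floer homology nor the cohomology of moduli spaces of stable bundles. The same induction covers surfaces that meet the link once, and it reproves the non-singular excision theorem of Kronheimer and Mrowka.
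\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Excision in instanton homology goes back to Floer \cite{Floer,BD}, who treated cutting and regluing along a pair of tori. Kronheimer and Mrowka \cite[Theorem 7.7]{KM:suture} extended it to surfaces of higher genus and made it the foundation of sutured instanton homology. In the singular theory $\II(Y,L,\omega)$ of \cite{KM:YAFT,KM:unknot}, one also wants to cut along surfaces that meet the link $L$. This was achieved by Street \cite{Street} for spheres and by Xie and Zhang \cite{XZ} for surfaces of any genus. Their theorem underlies the instanton homology of sutured manifolds with tangles and the detection results for annular Khovanov homology in \cite{XZ}.

Let $\Sigma\subset Y$ be a closed, connected, oriented surface that is transverse to $L$ and $\omega$ and misses $\partial\omega$. We say that $\Sigma$ has \emph{type} $(g,n)$ if it has genus $g$ and meets $L$ in $n$ points. It is \emph{non-integral} if $n$ is odd, or if $n=0$ and $|\Sigma\cap\omega|$ is odd. The space $\II(Y,L,\omega|\Sigma)$ is the simultaneous generalized eigenspace of the operators $(\muu(\Sigma),\mu(\pt))$ for the eigenvalues $(2g+n-2,2)$. For a disconnected surface, this condition is imposed on every component.

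\begin{Theorem}\label{thm_main}
Let $(Y,L,\omega)$ be an admissible triple, possibly disconnected, and let $\Sigma_1,\Sigma_2$ be disjoint non-integral surfaces of the same type $(g,n)$. Let $\varphi:\Sigma_1\to\Sigma_2$ be an orientation-preserving diffeomorphism that matches the points of $L$ and the points of $\omega$ on the two surfaces. Cut along $\Sigma=\Sigma_1\cup\Sigma_2$, and use $\varphi$ to glue each side of $\Sigma_1$ to the opposite side of $\Sigma_2$. If $(\widetilde Y,\widetilde L,\widetilde\omega)$ is the new triple and $\widetilde\Sigma$ is the image of $\Sigma$, then
$$
\II(Y,L,\omega|\Sigma)\cong \II(\widetilde Y,\widetilde L,\widetilde\omega|\widetilde\Sigma).
$$
\end{Theorem}

For odd $n\ge3$ this is \cite[Theorem 6.4]{XZ}, and for $n=0$ it is the theorem of Kronheimer and Mrowka. Excision for $n=1$ was obtained later by Xie and Zhang \cite{XZ:ring}. By an argument of Floer, all these cases follow from a statement about the Floer homology $\bV_{g,n}$ of the product of $S^1$ with a non-integral surface of type $(g,n)$. Write $\bV_{g,n}(\lambda)$ for the generalized $(\lambda,2)$-eigenspace of $(\muu(\Sigma),\mu(\pt))$. For an integer $d$, put
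$$
E_d:=\{-d,-d+2,\dots,d-2,d\},
$$
with $E_d=\emptyset$ when $d<0$.

\begin{Theorem}\label{thm_spectrum}
Let $n$ be odd or zero, and let $d=2g+n-2$. Then $\bV_{g,n}(\lambda)=0$ for every complex number $\lambda\notin E_d$. If $d\ge0$, then $\bV_{g,n}(d)$ and $\bV_{g,n}(-d)$ are one-dimensional.
\end{Theorem}

The earlier proofs of this statement pass through the ring structure of $\bV_{g,n}$. For $n=0$, the ring was determined by Mu\~noz \cite{Munoz} from the cohomology ring of the moduli space of stable bundles. Street carried out the parabolic analogue for $g=0$; see also \cite{KM:relations}. For general $g$ and odd $n\ge 3$, Xie and Zhang start from generators for the cohomology of the moduli space of parabolic bundles. They extract a Mumford relation from the Grothendieck--Riemann--Roch theorem, deform it to a relation in $\bV_{g,n}$, and compare the ideals of relations for different $(g,n)$. The results of Mu\~noz and Street are further inputs to their argument. The case $n=1$ in \cite{XZ:ring} comes from a calculation of the whole ring.

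The proof given here is an induction on $d$. Add to $\omega$ either an arc in $\Sigma$ joining two points of $L$, or a non-separating circle in $\Sigma$. The original group and the twisted group lie in two exact triangles that have a vertex in common. At the remaining vertex of each triangle, the class $[\Sigma]$ has a representative with $d$ lowered by $2$, so by induction that vertex only has eigenvalues in $E_{d-2}$. The original and twisted groups therefore agree at all other eigenvalues. The twisted product contains non-integral tori, and torus excision reduces it to spheres with at most four marked points.

Besides the formal properties of $\II$ and the two triangles, we use three known Floer groups, each of dimension at most two (Proposition \ref{prop_initial}). The surgery triangle is applied in the presence of a link, whereas our references state it without one. Remark \ref{rmk_link} explains why its proof is unaffected, and Remark \ref{rmk_earring} shows that the theorem of \cite{XZ} can be obtained without this extension.

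Several parts of the argument are borrowed. Section \ref{sec_cobordism} is Floer's argument, in the form used in \cite{KM:suture,Street,XZ}. Twisted products are studied by torus excision in \cite{Street}, \cite{AHI} and \cite[Lemma 5.1]{XZ}, and the sphere with two arcs is related to a surface of genus two in \cite[Section 4]{Xie:earrings}. Killing one vertex of a triangle by an adjunction inequality is a familiar device: see Ozsv\'ath and Szab\'o \cite{OS} for surface bundles in Heegaard Floer theory, and compare \cite[Section 4]{BS} for instantons. What appears to be new is the use of a pair of triangles to change the bundle (Lemmas \ref{lem_arc} and \ref{lem_circle}). It yields the adjunction inequality and the multiplicity of the top eigenvalue in a single induction.

\section{Preliminaries}\label{sec_prelim}

\subsection{Singular instanton Floer homology}

A \emph{triple} $\YY=(Y,L,\omega)$ consists of a closed oriented $3$-manifold $Y$, a link $L\subset Y$, and a compact $1$-manifold $\omega\subset Y$ with $\omega\cap L=\partial\omega$. It is \emph{admissible} if each component of $Y$ contains a non-integral surface. In that case \cite{KM:unknot} defines a finite-dimensional vector space $\II(\YY)$; our coefficients are always $\bC$.

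Slant products with the class $-\frac14p_1$ of the universal orbifold bundle give commuting operators $\mu(y)$ for $y\in Y- L$ and $\muu(h)$ for $h\in H_2(Y;\bZ)$. The latter is additive in $h$. Our normalization is that of \cite{XZ}; see also \cite[Section 3.1]{AHI} and \cite[Section 2.3]{KM:relations}. We use the following standard properties.

\begin{itemize}
\item[(F1)] $\II$ takes disjoint unions to tensor products, and cobordisms of triples induce linear maps, compatibly with gluing. These maps and the gluing law are needed only up to non-zero scalars.
\item[(F2)] Suppose that two points, or two $2$-dimensional classes, lie in the ends of a cobordism and are homologous in the cobordism. They may lie in the same end. Then composing the cobordism map with either of the two operators gives the same result.
\item[(F3)] Up to an isomorphism commuting with the operators, $\II(Y,L,\omega)$ depends on $\omega$ only through $[\omega]\in H_1(Y,L;\bZ/2)$.
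\end{itemize}
Property (F3) holds because this class determines the orbifold bundle up to isomorphism; see \cite[Section 4.2]{KM:unknot} and \cite[Section 2]{Xie:earrings}. It includes the flip symmetry of \cite[Section 2(iv)]{KM:surfaces}, which adds to $\omega$ a parallel copy of a component of $L$.

Let $\II^{(2)}(\YY)$ be the simultaneous generalized eigenspace on which every $\mu(y)$ has eigenvalue $2$. For a closed oriented surface $\Sigma\subset Y$ and $\lambda\in\bC$, let
$$
\II(\YY;\Sigma,\lambda)\subset \II^{(2)}(\YY)
$$
be the generalized $\lambda$-eigenspace of $\muu(\Sigma)$. We omit $\Sigma$ from this notation when its homology class is understood. If the components $\Sigma_i$ of $\Sigma$ have types $(g_i,n_i)$, then
$$
\II(\YY|\Sigma)=\bigcap_i \II(\YY;\Sigma_i,2g_i+n_i-2).
$$

\subsection{Exact triangles}

In this subsection $Y$ is connected.

\begin{Theorem}[{\cite[Section 6]{KM:unknot}}]\label{thm_skein}
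Let $L_0,L_1,L_2\subset Y$ be links that agree outside a ball $B$, and that inside $B$ are a crossing and its two resolutions. Suppose that $\omega$ misses $B$, and that some non-integral surface misses $B$. Then the three groups $\II(Y,L_i,\omega)$ form an exact triangle. Its maps are induced by link cobordisms in $[0,1]\times Y$ that are products outside $[0,1]\times B$.
\end{Theorem}

Let $K\subset Y-(L\cup\omega)$ be a framed knot. For $r\in\{\infty,0,1\}$, let $Y_r$ be the result of $r$-surgery on $K$, and let $K_r\subset Y_r$ be the core of the filling solid torus. Thus $(Y_\infty,K_\infty)=(Y,K)$.

\begin{Theorem}[Floer \cite{Floer,BD}; see {\cite[Theorem 2.1]{Scaduto}}]\label{thm_surgery}
Suppose that some non-integral surface of $(Y,L,\omega)$ misses $K$. For each $r\in\{\infty,0,1\}$, the group $\II(Y_r,L,\omega\cup K_r)$ and the two groups $\II(Y_s,L,\omega)$ with $s\ne r$ form an exact triangle. Its maps are induced by the $2$-handle cobordisms, with singular set $[0,1]\times L$ and suitable bundles.
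\end{Theorem}

The three choices of $r$ give the same theorem, by the cyclic symmetry of a surgery triad.

\begin{remark}\label{rmk_link}
The cited statements have $L=\emptyset$, but the proof in \cite[Section 5]{Scaduto} does not interact with the link. It verifies the hypotheses of the triangle detection lemma by counting the ends of one-dimensional moduli spaces, taken over an interval and a pentagon of metrics on composites of the handle cobordisms. Apart from the $Y_s$, these metrics are broken along copies of $S^3$ and $S^1\times S^2$. Those hypersurfaces, and the regions they cut off, lie over a neighborhood of $K$ and so miss $[0,1]\times L$. The solutions on these regions, their indices, and the gluing along their boundaries are thus the same as for $L=\emptyset$.

On the other pieces, the proof needs solutions to be irreducible, moduli spaces to be regular and coherently oriented, and bubbling to be absent in dimension at most one. The non-integral surface gives irreducibility. The remaining facts are established for singular connections in \cite{KM:YAFT} and \cite[Section 3]{KM:unknot}. In particular, a bubble on the singular set lowers the dimension by at least $4$.
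\end{remark}

Suppose that $\Sigma$ misses $B$ in Theorem \ref{thm_skein}, or misses $K$ in Theorem \ref{thm_surgery}. By (F2), the triangle restricts to an exact triangle of the spaces $\II(\,\cdot\,;\Sigma,\lambda)$ for every $\lambda$. We always use the triangles in this form.

\subsection{The spaces $\bV_{g,n}$, $\bU_{g,n}$ and $\bW_{g,n}$}

A \emph{marked surface} $F=(\Sigma,P,c)$ consists of a closed oriented surface $\Sigma$, a finite set $P\subset\Sigma$, and a compact $1$-manifold $c\subset\Sigma$ with $c\cap P=\partial c$. Choose a point $q\in \Sigma-(P\cup c)$, and associate to $F$ the triple
$$
\big(S^1\times\Sigma,\ S^1\times P,\ (\{1\}\times c)\cup(S^1\times\{q\})\big).
$$
When this triple is admissible, we denote its Floer homology by $\II(F)$. The notation $\II(F;\lambda)$ refers to the class of a level surface $\{z\}\times\Sigma$. If the component containing $q$ meets $P$, then the circle $S^1\times\{q\}$ may be omitted, by (F3).

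For connected $\Sigma$, the level surfaces with $z\neq1$ are non-integral when $|P|$ is odd or zero. If a simple closed curve $b\subset\Sigma-(P\cup\{q\})$ crosses $c$ once, then $S^1\times b$ is a non-integral torus. So for $\Sigma$ connected of genus $g$ and $|P|=n$, we may define
\begin{align*}
\bV_{g,n}&:=\II(\Sigma,P,\emptyset) &&\text{for $n$ odd or zero},\\
\bU_{g,n}&:=\II(\Sigma,P,\text{an arc}) &&\text{for } n\ge2,\\
\bW_{g,n}&:=\II(\Sigma,P,\text{a non-separating circle}) &&\text{for } g\ge1.
\end{align*}
We denote the marked surfaces in the last two lines by $U_{g,n}$ and $W_{g,n}$; each is unique up to diffeomorphism. The eigenspaces are written $\bV_{g,n}(\lambda)$, $\bU_{g,n}(\lambda)$ and $\bW_{g,n}(\lambda)$.

We have $\bV_{0,0}=\bV_{0,1}=0$, since there are no flat connections in these cases. The only other values that we take from the literature are the following.

\begin{Proposition}\label{prop_initial}\leavevmode
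\begin{itemize}
\item[(a)] $\bV_{1,0}(0)\cong\bC$, and $\bV_{1,0}(\lambda)=0$ for $\lambda\ne0$.
\item[(b)] $\bV_{0,3}(\pm1)\cong\bC$, and $\bV_{0,3}(\lambda)=0$ for $\lambda\neq\pm1$.
\item[(c)] $\bU_{0,2}\cong\bC$, and $\muu(S^2)$ acts on it as zero.
\end{itemize}
\end{Proposition}

Part (a) is the classical calculation for the $3$-torus; see \cite{BD} and \cite[Section 7]{KM:suture}. Part (b) is due to Street \cite{Street}, and is the case $m=3$ of \cite[Proposition 3.1]{AHI}; see also \cite{KM:relations}. In both parts the surface carries a single flat connection, and the Floer complex has two generators. In part (c) the complex has one generator \cite[Section 3.1]{AHI}.

\section{Cobordism maps}\label{sec_cobordism}

This section contains the formal arguments that pass from products to general triples. Let $\Sigma$ be a non-integral surface of type $(g,n)$ in an admissible triple $\YY$, and write $\Sig=(\Sigma,\Sigma\cap L,\Sigma\cap\omega)$. By (F3), we may identify $\II(S^1\times\Sig)$ with $\bV_{g,n}$. Removing a neighborhood $D^2\times\Sig$ of $\{1/2\}\times\Sigma$ from $[0,1]\times\YY$ leaves a cobordism that induces a map
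$$
\bV_{g,n}\otimes \II(\YY)\to \II(\YY),\qquad v\otimes x\mapsto v\cdot x.
$$
Let $e\in\bV_{g,n}$ be the element defined by $D^2\times\Sig$. Let $\pi_\lambda$ be the projection of $\bV_{g,n}$ onto $\bV_{g,n}(\lambda)$ along the other simultaneous generalized eigenspaces of $(\muu(\Sigma),\mu(\pt))$, and put $e_\lambda=\pi_\lambda e$.

\begin{Lemma}\label{lem_action}
For $x\in\II(\YY;\Sigma,\lambda)$ and $v\in\bV_{g,n}$, we have $v\cdot x=(\pi_\lambda v)\cdot x$. The element $e_\lambda$ acts on $\II(\YY;\Sigma,\lambda)$ as a non-zero scalar. In particular, if $\bV_{g,n}(\lambda)=0$, then $\II(\YY;\Sigma,\lambda)=0$.
\end{Lemma}

\begin{proof}
Let $T$ be either $\muu(\Sigma)-\lambda$ or $\mu(\pt)-2$, with the point chosen on $\Sigma$. Then $(Tv)\cdot x=v\cdot(Tx)$ by (F2), and $T^Nx=0$ for large $N$. Suppose $v$ lies in a simultaneous generalized eigenspace other than $\bV_{g,n}(\lambda)$. One of the two choices of $T$ is invertible there, so $v=T^Nv'$ for some $v'$, and $v\cdot x=v'\cdot T^Nx=0$. This proves the first statement.

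Gluing $D^2\times\Sig$ back restores the product cobordism, so $e$ acts as a non-zero scalar. The other statements follow.
\end{proof}

In the setting of Theorem \ref{thm_main}, let $\YY'$ be $\YY$ cut open along $\Sigma_1\cup\Sigma_2$. Using $\varphi$, identify its boundary with four copies of $\Sig$. Let $O$ be an octagon. The \emph{excision cobordism} from $\YY$ to $\widetilde\YY=(\widetilde Y,\widetilde L,\widetilde\omega)$ is
$$
X:=([0,1]\times\YY')\cup(O\times\Sig),
$$
where alternate sides of $O$ are attached to the four components of $[0,1]\times\partial\YY'$. The other four sides give, in cyclic order, collars of $\Sigma_1,\widetilde\Sigma_1,\Sigma_2,\widetilde\Sigma_2$. These four surfaces are homologous in $X$, and every component of $X$ meets both ends. Hence $\II(X)$ maps $\II(\YY|\Sigma)$ to $\II(\widetilde\YY|\widetilde\Sigma)$.

\begin{Proposition}\label{prop_criterion}
Let $d=2g+n-2$. If $\dim\bV_{g,n}(d)\le1$, then $\II(X):\II(\YY|\Sigma)\to\II(\widetilde\YY|\widetilde\Sigma)$ is an isomorphism.
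\end{Proposition}

\begin{proof}
If $\bV_{g,n}(d)=0$, then both spaces vanish by Lemma \ref{lem_action}. Otherwise, that lemma applied to $S^1\times\Sig$ shows that $e_d\ne0$, so $e_d$ spans $\bV_{g,n}(d)$.

Let $\overline X$ be the excision cobordism from $\widetilde\YY$ back to $\YY$. In the composite $\overline X\circ X$, the two octagons join to form an annulus. Let $A$ be a neighborhood of its core. Replacing $A\times\Sig$ by two copies of $D^2\times\Sig$ produces $[0,1]\times\YY$, and the two copies are neighborhoods of $\{1/2\}\times\Sigma_1$ and $\{1/2\}\times\Sigma_2$. Therefore, up to a non-zero scalar,
\begin{equation}\label{eqn_composite}
\II(\overline X)\II(X)x=\sum_k v_k\cdot_1(w_k\cdot_2x).
\end{equation}
Here $\cdot_i$ is the action defined by $\Sigma_i$, and $\Delta=\sum_kv_k\otimes w_k$ is the element of $\bV_{g,n}\otimes\bV_{g,n}$ defined by $A\times\Sig$.

The tensor $\Delta$ is non-degenerate, because $A\times\Sig$ is the product cobordism of $S^1\times\Sig$ with both ends regarded as outgoing. Hence $(\pi_d\otimes1)\Delta\ne0$. The projection $\pi_d$ is a polynomial in the surface and point operators, so (F2) gives $(\pi_d\otimes1)\Delta=(1\otimes\pi_d)\Delta$. It follows that
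$$
(\pi_d\otimes\pi_d)\Delta=\kappa\, e_d\otimes e_d\qquad\text{with }\kappa\ne0.
$$
Both actions preserve $\II(\YY|\Sigma)$, by (F2). For $x$ in this space, Lemma \ref{lem_action} turns the right side of \eqref{eqn_composite} into $\kappa\,e_d\cdot_1(e_d\cdot_2x)$, which is a fixed non-zero multiple of $x$. Exchanging $\YY$ and $\widetilde\YY$ shows that $\II(X)\II(\overline X)$ is also invertible.
\end{proof}

\begin{Corollary}[Floer]\label{cor_torus}
If $\Sigma_1$ and $\Sigma_2$ have type $(1,0)$, then $\II(X)$ restricts to an isomorphism $\II^{(2)}(\YY)\cong\II^{(2)}(\widetilde\YY)$.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop_initial}(a) and Lemma \ref{lem_action}, we have $\II(\YY|\Sigma)=\II^{(2)}(\YY)$, and likewise for $\widetilde\YY$. Proposition \ref{prop_criterion} applies because $\bV_{1,0}(0)\cong\bC$.
\end{proof}

\section{Eigenvalues on products}\label{sec_eigen}

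\subsection{Changing the bundle}

The next two lemmas are the main step of the proof.

\begin{Lemma}\label{lem_arc}
Let $(\Sigma,P,c)$ be a connected marked surface such that $|P|$ is odd or $\partial c\neq\emptyset$. Let $a\subset\Sigma$ be an arc disjoint from $P\cup c$. If $\II(\Sigma,P,c;\lambda)=0$, then
$$
\II(\Sigma,P\cup\partial a,c;\lambda)\cong\II(\Sigma,P\cup\partial a,c\cup a;\lambda).
$$
In particular, if $n\ge3$ is odd and $\bV_{g,n-2}(\lambda)=0$, then $\bV_{g,n}(\lambda)\cong\bU_{g,n}(\lambda)$.
\end{Lemma}

\begin{proof}
Let $(Y,S^1\times P,\omega)$ be the triple of $(\Sigma,P,c)$, with $q\notin a$, and put $\omega'=\omega\cup(\{1\}\times a)$. Choose a disk neighborhood $D$ of $a$ that misses $P\cup c\cup\{q\}$, and an interval $J\subset S^1-\{1\}$.

The link $L_\parallel=S^1\times(P\cup\partial a)$ meets the ball $B=J\times D$ in two vertical strands. Replace these strands by a crossing to obtain a link $L_\times$. One resolution of this crossing is $L_\parallel$. The other resolution is a cap followed by a cup; call that link $L_\circ$. For both $\omega$ and $\omega'$ there is a non-integral surface missing $B$: a level surface if $|P|$ is odd, and a thin torus around a component of $S^1\times\partial c$ otherwise. So Theorem \ref{thm_skein} applies with either bundle.

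In each of $L_\times$ and $L_\circ$, the two ends of $\{1\}\times a$ lie on a single component, which is contained in $S^1\times D$. Relative to the link, this arc is therefore homologous to a loop in $S^1\times D$. Since $P\ne\emptyset$, such a loop is homologous to a multiple of a component of $S^1\times P$. Thus the arc is zero in relative homology, and (F3) gives
\begin{equation}\label{eqn_same}
\II(Y,L_\times,\omega;\lambda)\cong\II(Y,L_\times,\omega';\lambda),\qquad
\II(Y,L_\circ,\omega;\lambda)\cong\II(Y,L_\circ,\omega';\lambda).
\end{equation}

The link $L_\circ$ is the union of $S^1\times P$ and an unknot bounding a disk disjoint from $(S^1\times P)\cup\omega$. The skein triangle at a small kink in $S^1\times P$ relates $\II(Y,L_\circ,\omega;\lambda)$ to two copies of $\II(\Sigma,P,c;\lambda)=0$. Hence both spaces for $L_\circ$ in \eqref{eqn_same} vanish. The two skein triangles at $B$ now yield
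\[
\II(Y,L_\parallel,\omega;\lambda)\cong\II(Y,L_\times,\omega;\lambda)\cong\II(Y,L_\times,\omega';\lambda)\cong\II(Y,L_\parallel,\omega';\lambda).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem_circle}
Let $g\ge1$, and let $n$ be odd or zero. If $\bV_{g-1,n}(\lambda)=0$, then $\bV_{g,n}(\lambda)\cong\bW_{g,n}(\lambda)$.
\end{Lemma}

\begin{proof}
Let $(Y,L,\omega)$ be the triple defining $\bV_{g,n}$. Choose a non-separating circle $c\subset\Sigma-(P\cup\{q\})$, and let $K=\{1\}\times c$, framed by $\{1\}\times\Sigma$. A different level surface $\Sigma'=\{z\}\times\Sigma$ is non-integral and misses $K$. We take all eigenspaces with respect to $\Sigma'$.

In $Y_0$, the circle $\{z\}\times c$ bounds a disk whose interior misses $\Sigma'\cup L\cup\omega$. Compressing $\Sigma'$ along this disk gives a connected surface of type $(g-1,n)$ in the same homology class. It meets $\omega$ once and $K_0$ twice, so it is non-integral for both $\omega$ and $\omega\cup K_0$. By Lemma \ref{lem_action},
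$$
\II(Y_0,L,\omega\cup K_0;\lambda)=\II(Y_0,L,\omega;\lambda)=0.
$$
Theorem \ref{thm_surgery}, first with $r=0$ and then with $r=\infty$, yields
\[
\II(Y,L,\omega;\lambda)\cong\II(Y_1,L,\omega;\lambda)\cong\II(Y,L,\omega\cup K;\lambda).\qedhere
\]
\end{proof}

\subsection{The twisted products}

\begin{Definition}
Let $F$ be a connected marked surface of genus $g$ with $n$ marked points. Suppose that its triple is admissible and that $d(F):=2g+n-2\ge0$. We call $F$ \emph{sharp} if $\II(F;\lambda)=0$ for $\lambda\notin E_{d(F)}$, and $\II(F;\pm d(F))\cong\bC$.
\end{Definition}

Since $\bV_{0,1}=0$, Lemma \ref{lem_arc} gives $\bU_{0,3}(\lambda)\cong\bV_{0,3}(\lambda)$ for all $\lambda$. By Proposition \ref{prop_initial}(b), $U_{0,3}$ is sharp.

Let $F=(\Sigma,P,c)$ have one or two components. Let $p_1,p_2$ be distinct points of $\partial c$, one on each component if there are two. Remove small disks $D_1,D_2$ around them, and glue the two boundary circles so that the orientations agree and the loose ends of $c$ join up. We call the resulting connected marked surface $F'=(\Sigma',P',c')$ a \emph{tubing} of $F$. Note that $d(F')$ is the sum of the values of $d$ on the components of $F$.

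\begin{Lemma}\label{lem_tubing}
The marked surface $U_{0,2}$ is sharp. If every component of $F$ is sharp, then so is every tubing $F'$ of $F$.
\end{Lemma}

\begin{proof}
Apply Corollary \ref{cor_torus} to the non-integral tori $S^1\times\partial D_1$ and $S^1\times\partial D_2$. Orient them so that the solid tori $S^1\times D_i$ are glued to each other, and take $\varphi$ to be the product of the identity of $S^1$ with the gluing map of the circles. The result is the disjoint union of the triples of $F'$ and $U_{0,2}$, so
\begin{equation}\label{eqn_tubing}
\II^{(2)}(F)\cong\II^{(2)}(F')\otimes\II^{(2)}(U_{0,2}).
\end{equation}
Taking $F=U_{0,3}$ shows that the last factor is non-zero. By Proposition \ref{prop_initial}(c), this factor is $\bC$ with $\muu(S^2)=0$. Thus $U_{0,2}$ is sharp.

The $4$-manifold underlying the excision cobordism is the product of $S^1$ with an oriented cobordism from $\Sigma$ to $\Sigma'\sqcup S^2$. By (F2), the isomorphism \eqref{eqn_tubing} therefore identifies $\II(F;\lambda)$ with $\II(F';\lambda)$. This finishes the proof when $F$ is connected. When $F=F_1\sqcup F_2$, it gives
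$$
\II(F';\lambda)\cong\bigoplus_{\lambda_1+\lambda_2=\lambda}\II(F_1;\lambda_1)\otimes\II(F_2;\lambda_2).
$$
A non-zero summand has $\lambda_i\in E_{d(F_i)}$, and hence $\lambda\in E_{d(F')}$. For $\lambda=\pm d(F')$ the only such summand has $\lambda_i=\pm d(F_i)$, and it is one-dimensional.
\end{proof}

\begin{Proposition}\label{prop_twisted}
The marked surfaces $U_{g,n}$ $(n\ge2)$ and $W_{g,n}$ $(g\ge1)$ are sharp.
\end{Proposition}

\begin{proof}
Tubing $U_{g,n}$ to $U_{g',n'}$ gives $U_{g+g',n+n'-2}$. Starting from $U_{0,2}$ and $U_{0,3}$, we conclude that every $U_{0,n}$ is sharp.

Let $Q$ be the sphere with four marked points joined in pairs by two disjoint arcs. Lemma \ref{lem_arc}, applied to $U_{0,2}$, gives $\II(Q;\lambda)\cong\bU_{0,4}(\lambda)$ for all $\lambda\neq0$. Since $d(Q)=2$, sharpness imposes no condition at $\lambda=0$. Hence $Q$ is sharp.

Tubing an end of one arc of $Q$ to an end of the other gives $U_{1,2}$, which is therefore sharp. Tubing $g$ copies of $U_{1,2}$ to $U_{0,n}$, one at a time, gives $U_{g,n}$. Finally, tubing together the two ends of the arc in $U_{g-1,n+2}$ gives $W_{g,n}$.
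\end{proof}

\subsection{The extreme eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
We use induction on $d$. If $d<0$, then $(g,n)$ is $(0,0)$ or $(0,1)$, and $\bV_{g,n}=0$.

Suppose $d\ge0$, and let $\lambda\notin E_{d-2}$. If $n\ge3$, then $\bV_{g,n-2}(\lambda)=0$ by induction, and Lemma \ref{lem_arc} gives
$$
\bV_{g,n}(\lambda)\cong\bU_{g,n}(\lambda).
$$
If $n\le1$, then $g\ge1$ and $\bV_{g-1,n}(\lambda)=0$ by induction, and Lemma \ref{lem_circle} gives
$$
\bV_{g,n}(\lambda)\cong\bW_{g,n}(\lambda).
$$
The values $\lambda=\pm d$, and all $\lambda\notin E_d$, lie outside $E_{d-2}$. So the theorem follows from Proposition \ref{prop_twisted}.
\end{proof}

\begin{remark}\label{rmk_earring}
For odd $n\ge3$, the proof that $\bV_{g,n}(d)\cong\bC$ uses the surgery triangle with $L\neq\emptyset$ only to show that $\bV_{g,1}(\lambda)=0$ for $|\lambda|>2g-1$. This can instead be deduced from the case $n=0$, at the cost of two more citations.

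Let $L=S^1\times\{p\}$, let $m$ be a small meridian of $L$, and let $u$ be a short arc from $m$ to $L$. The skein triangle at a crossing of $m$ with $L$ relates $\II(S^1\times\Sigma,L\cup m,u)$ to two copies of $\bV_{g,1}$. By \cite[Proposition 3.2 and Lemma 3.3]{Xie:earrings}, the map between these two copies is a multiple of the degree-two operator $\sigma_p$ associated to a point of $L$. This operator satisfies $\sigma_p^2=2-\mu(\pt)$ \cite[Proposition 4.1]{Kronheimer}, so it is nilpotent on $\bV_{g,1}(\lambda)$. Hence $\bV_{g,1}(\lambda)\ne0$ implies $\II(S^1\times\Sigma,L\cup m,u;\lambda)\neq0$.

Take two copies of this triple, and use (F3) to add $S^1\times\{q\}$ to $u$ in one of them. Apply Corollary \ref{cor_torus} to thin tori around the two copies of $L$, as in Lemma \ref{lem_tubing}. Apply it again to thin tori around the two copies of $m$, matching their meridians. Apart from two copies of the triple of $U_{0,2}$, the result has empty link. It contains the non-integral surface $\Sigma\#\Sigma$ of genus $2g$, whose operator has the eigenvalue $2\lambda$ on $\II^{(2)}$. Lemma \ref{lem_action} and the case $n=0$ of Theorem \ref{thm_spectrum} give $|2\lambda|\le4g-2$.
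\end{remark}

\section{The excision theorems}\label{sec_excision}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_spectrum}, $\dim\bV_{g,n}(2g+n-2)\le1$. Proposition \ref{prop_criterion} then shows that the excision cobordism induces the required isomorphism.
\end{proof}

We finish by recovering the companion results of \cite[Section 6]{XZ}, which enter the construction of sutured instanton homology with tangles. The deductions are the usual ones from \cite{KM:suture,XZ}. The first result is immediate from Theorem \ref{thm_spectrum} and Lemma \ref{lem_action}.

\begin{Proposition}
Let $\Sigma$ be a non-integral surface of type $(g,n)$ in an admissible triple $\YY$. Then every eigenvalue of $\muu(\Sigma)$ on $\II^{(2)}(\YY)$ lies in $E_{2g+n-2}$. \qed
\end{Proposition}

\begin{Theorem}
Let $\Sigma$ be a non-integral surface of type $(g,n)$ in an admissible triple $\YY$, with $2g+n\ge2$. Let $\varphi$ be an orientation-preserving diffeomorphism of $\Sig$. Write $\mathbf M_\varphi$ for its mapping torus, and $\YY_\varphi$ for the result of cutting $\YY$ along $\Sigma$ and regluing by $\varphi$. Then
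$$
\II(\mathbf M_\varphi|\Sigma)\cong\bC\qquad\text{and}\qquad\II(\YY_\varphi|\Sigma)\cong\II(\YY|\Sigma).
$$
\end{Theorem}

\begin{proof}
Theorem \ref{thm_main}, applied to $\Sigma$ and a parallel copy, gives
$$
\II(\YY|\Sigma)\cong\II(\YY_\varphi|\Sigma)\otimes\II(\mathbf M_{\varphi^{-1}}|\Sigma).
$$
For $\YY=S^1\times\Sig$ the left side is $\bC$, so both factors are one-dimensional. This proves the first statement for every $\varphi$. The displayed isomorphism then gives the second.
\end{proof}

\begin{Proposition}
Let $F=(\Sigma,P,c)$ be a connected marked surface with $|P|$ odd or zero and $d=d(F)\ge0$. Then $\II(F;d)\cong\bC$.
\end{Proposition}

\begin{proof}
Apply Theorem \ref{thm_main} to level surfaces in two copies of the triple of $F$. The result is a product in which $\omega$ contains two parallel copies of $c$, and these cancel by (F3). Therefore $\II(F;d)^{\otimes2}\cong\II(\Sigma,P,\emptyset;d)$, which is one-dimensional by Theorem \ref{thm_spectrum}.
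\end{proof}

\end{document}
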